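\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,booktabs,enumitem}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\K}{\mathcal K}
\newcommand{\x}{\mathbf x}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Loop Current Extension as a Distributed-Delay System:\\ The Sharp Rate of Forecast Saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forecasts of Loop Current extension were recently found to stop improving after three to five delayed observations. That finding compares fitted models with one another. It leaves open how far a compact state is from the best forecast based on the whole past, and which compact state should be used.

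We answer both questions for observables of stochastic dynamics, of any dimension, that satisfy a sector condition with damping angle $\beta$. Point delays are replaced by $m$ exponentially weighted averages whose memory times depend only on $m$ and $\beta$. The least-squares one-day map on this state is stable. At each fixed horizon, its recursive forecasts attain the mean-square error of the best linear forecast from the infinite past, up to a relative excess $\exp(-2\sqrt{\pi\beta m}+O(\log m))$. No fixed set of $m$ linear coordinates has a better worst-case exponent, even with a nonlinear forecast map. The worst-case excess of $m$ optimally selected point delays is at least $1/m$. For mixtures of relaxations no slower than one year, five explicit averages give a root-mean-square error within $1.9\%$ of the linear optimum at every horizon. The upper bound for the sector class extends to any number of physical diagnostics.

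The results are theoretical. They determine the size of an effective delayed state for a class of dynamics, and they do not verify that the Gulf of Mexico belongs to that class.
\end{abstract}

\noindent\textbf{Under a damping condition, about $\log^2(1/\varepsilon)/(4\pi\beta)$ averages of the past are necessary and sufficient to come within a relative excess $\varepsilon$ of the best linear forecast. Point delays require at least $1/\varepsilon$ coordinates in the worst case. The averages also evolve under a closed and stable map.}

\tableofcontents

\section{Introduction}

The northward reach of the Loop Current organizes much of the variability of the Gulf of Mexico \cite{Leben}. Beron-Vera, Olascoaga, and Miron \cite{BOM} measured this reach by the northernmost latitude $L$ of an altimetric contour and forecast it from its own delayed values. Their 30--90 day errors were about $0.79$--$0.86$ times those of persistence. Skill saturated after three to five delays, and sparse fitted maps were reported to remain stable under iteration. They interpreted $L$ as an observable of an effective low-dimensional delayed system.

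Takens' theorem \cite{Takens} motivates this interpretation but does not establish it. The theorem concerns smooth generic observables of finite-dimensional deterministic systems, whereas the ocean is irregularly forced and $L$ can jump when a ring detaches. It also gives no rate at which forecast error should decrease as coordinates are added.

Our aim is to replace the observed saturation by a quantitative law. We ask:
\begin{enumerate}[label=(\roman*),nosep]
\item how closely a compact state can approach the forecast based on the entire past;
\item whether one stable map on that state can serve every horizon;
\item whether other coordinates, or nonlinear maps on them, can saturate faster; and
\item whether a compact state measures the full contribution of physical diagnostics.
\end{enumerate}

The analysis starts from a condition that limits oscillation relative to damping. This condition allows the optimal prediction filter to be continued analytically outside a wedge. Rational approximation then produces the state, and interpolation in the same wedge shows that its convergence exponent cannot be improved. The closest earlier theorem, due to Song \cite{Song}, gives root-exponential rates with unmatched constants for particular long-memory processes. Here a single state serves a whole class of dynamics, and the constant in the exponent is determined.

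Throughout, errors are expectations under the stationary law. No altimetry data are analyzed, and the sampling error of fitted coefficients is not treated.

\section{Dynamics and Loop Current extension}

Time is counted in days. Let $Y_t\in\mathbb R^d$ be a zero-mean stationary record whose first component is the extension anomaly $L_t$. The remaining components, if any, are other diagnostics. Write $\Gamma(k)=\mathbb E[Y_{t+k}Y_t^\top]$. Fix $0<\beta\le\pi/2$ and put
\[
\alpha=\pi/2-\beta,\qquad S_\alpha=\{\zeta:|\arg\zeta|\le\alpha\}\cup\{0\}.
\]
Real Hilbert spaces are complexified, with inner products linear in the first argument.

The record belongs to the class $\K_\beta$ if there are a real Hilbert space $H$, an injective linear map $g:\mathbb R^d\to H$, and an injective operator $T$ on $H$ such that
\begin{equation}\label{class}
\begin{gathered}
\Gamma(k)=g^*P^kg\quad(k\ge0),\qquad P=(I-T)(I+T)^{-1},\\
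\ip{Tu}{u}\in S_\alpha\quad\text{for all }u,\qquad \|T\|\le\cot(\beta/2).
\end{gathered}
\end{equation}
Only covariances are restricted. No bound is placed on the dimension of $H$ or on the slowest time scale, and $T$ need not be normal. The next statement identifies dynamics that produce such records. It is a form of a known property of sectorial semigroups \cite{AZ}.

\begin{proposition}\label{markov}
Let a stationary ergodic Markov process have transition semigroup $e^{-t\mathcal A}$ on the mean-zero square-integrable functions. Suppose that it satisfies the sector condition $\ip{\mathcal Au}{u}\in S_\alpha$ on the domain of $\mathcal A$. Then daily samples of any linearly independent, mean-zero, square-integrable observables belong to $\K_\beta$. Independent white observational error may be added.
\end{proposition}

\begin{proof}
The semigroup is holomorphic. Put $P=e^{-\mathcal A}$, $u_t=e^{-t\mathcal A}u$, and $\mathcal D(u)=\Re\ip{\mathcal Au}{u}$. The sector condition gives \cite[Ch.~VI]{Kato}
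\[
|\ip{\mathcal Au}{w}-\ip{u}{\mathcal Aw}|\le\cot\beta\,\bigl(\mathcal D(u)+\mathcal D(w)\bigr).
\]
Differentiating $\ip{u_{1-t}}{u_t}$ and integrating over $0<t<1/2$ therefore yields
\[
\bigl|\ip{Pu}{u}-\|u_{1/2}\|^2\bigr|\le\cot\beta\int_0^1\mathcal D(u_t)\,dt=\tfrac12\cot\beta\,\bigl(\|u\|^2-\|Pu\|^2\bigr).
\]
Let $v=(I+P)u$ and $w=(I-P)u$. The inequality shows that
\[
\ip{w}{v}=\|u\|^2-\|Pu\|^2-2i\Im\ip{Pu}{u}\in S_\alpha,
\]
and that $\|w\|^2-\|v\|^2=-4\Re\ip{Pu}{u}\le2\cot\beta\,\|w\|\|v\|$. Hence $\|w\|\le\cot(\beta/2)\|v\|$.

It follows that $I+P$ is bounded below. The same holds for its adjoint, so it is invertible. The operator $T=(I-P)(I+P)^{-1}$ satisfies the two bounds in \eqref{class}, and it is injective by ergodicity. The covariance has the required form with $T^*$ in place of $T$, and the conditions are invariant under adjoints. White error adds an identity block to $T$.
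\end{proof}

The dynamics may be nonlinear, and the observable may be discontinuous. Every reversible process has $\beta=\pi/2$. Every irreducible finite-state chain has some $\beta>0$. So does every smooth uniformly elliptic diffusion on a compact connected manifold, by the Poincar\'e inequality. A mode with period $p$ and decay time $\tau$ requires $\tan\beta\le p/(2\pi\tau)$. Undamped oscillations and noise-free measure-preserving flows are excluded.

\section{Delayed-state representation of Loop Current extension}

As in \cite{BOM}, let $R$ be the root-mean-square error of a forecast of $L_{t+\Delta}$ divided by that of persistence. Let $R_\infty$ be its value for the best linear forecast from $Y_t,Y_{t-1},\ldots$. The relative excess error is
\[
\mathcal E=R^2/R_\infty^2-1 .
\]
No ridge model on any lag set can improve on $R_\infty$. For a Gaussian record, no nonlinear model can improve on it either.

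Given distinct $s_0,\ldots,s_{m-1}\in(0,1]$, one of which equals $1$, define the distributed delays
\begin{equation}\label{state}
x_t^{(j)}=(1-\lambda_j)\sum_{k\ge0}\lambda_j^kY_{t-k},\qquad \lambda_j=\frac{1-s_j}{1+s_j}.
\end{equation}
The node $s_j=1$ gives the present observation. The stacked state obeys
\[
\x_{t+1}=D\x_t+bY_{t+1},
\]
where $D$ has diagonal blocks $\lambda_jI_d$ and $b$ has blocks $(1-\lambda_j)I_d$. Let $A\x_t$ be the least-squares forecast of $Y_{t+1}$. The delayed evolution map is
\begin{equation}\label{map}
\widehat\x_{t+1}=M\x_t,\qquad M=D+bA,
\end{equation}
and the recursive forecast of $L_{t+\Delta}$ is read from $M^\Delta\x_t$.

For large $m$, put $a=2\sqrt{\pi\beta}$, $J=\lceil\sqrt m\log m\rceil$, and $n=m-1-J$. Choose
\begin{equation}\label{nodes}
s_j=\exp(a\sqrt j-N)\quad(0\le j\le n),\qquad N=a\sqrt n,
\end{equation}
together with any $J$ further distinct nodes in $(1/2,1)$.

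\begin{theorem}\label{main}
Fix $0<\beta\le\pi/2$.
\begin{enumerate}[label=(\alph*)]
\item There are $C$ and $m_0$, depending only on $\beta$, with the following property. Let $m\ge m_0$, use the nodes \eqref{nodes}, and set $\varepsilon_m=m^Ce^{-2\sqrt{\pi\beta m}}$. For every record in $\K_\beta$, with any $d$, the map \eqref{map} is stable. Its recursive forecasts satisfy
\[
\mathcal E\le\frac{\Delta\varepsilon_m}{1-\Delta\varepsilon_m}\qquad\text{for every }\Delta<1/\varepsilon_m .
\]
\item For each $\Delta\ge1$ there are $c>0$ and $m_1$, depending only on $\beta$ and $\Delta$, with the following property. Given $m\ge m_1$ linear coordinates of the past with absolutely summable weights, there is a scalar Gaussian record in $\K_\beta$ for which every function of these coordinates has
\[
\mathcal E\ge c\,m^{-7}e^{-2\sqrt{\pi\beta m}} .
\]
\item For all $m,\Delta\ge1$ and $\delta>0$, there is a scalar Gaussian record in $\K_{\pi/2}\subset\K_\beta$ for which every function of $m$ point delays, with any lags, has $\mathcal E\ge1/m-\delta$.
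\end{enumerate}
\end{theorem}

For a scalar record and a fixed horizon, the least number of fixed linear coordinates that guarantees $\mathcal E\le\varepsilon$ throughout $\K_\beta$ is therefore
\[
m(\varepsilon)=(1+o(1))\,\frac{\log^2(1/\varepsilon)}{4\pi\beta},\qquad\varepsilon\to0 .
\]
In the proofs, $C$ and $c$ denote positive constants depending only on $\beta$, unless stated otherwise. Matrix norms are operator norms.

\subsection{Delayed-state structure}

The first step is to determine the analytic structure of the optimal filter. Filters are functions of the lag variable $z$, or equivalently of $s=(1-z)/(1+z)$. The unit disk corresponds to $\Re s>0$, and zero frequency to $s=0$. We write $f_0$ for the value of $f$ at $z=0$. For a row-valued filter,
\[
\|f\|_2^2=\int_{\mathbb R}|f(i\omega)|^2\frac{d\omega}{\pi(1+\omega^2)}
\]
is the sum of the squared Taylor coefficients in $z$.

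From \eqref{class} we have $(I+zP)(I-zP)^{-1}=s+(1-s^2)(s+T)^{-1}$. The spectral density is thus the restriction to $s=i\omega$ of
\begin{equation}\label{F}
F(s)=\tfrac12(1-s^2)\,g^*\bigl[(s+T)^{-1}+(T^*-s)^{-1}\bigr]g .
\end{equation}
The only possible singular part of the spectrum is an atom at $s=0$. It is absent because $T$ is injective and accretive, so that $s(s+T)^{-1}\to0$ strongly as $s\downarrow0$.

For $0<\eta\le\beta/2$ and $K\ge2$, define the wedge
\[
\Omega=\{\zeta:\ 0<|\zeta|<K,\ |\arg(-\zeta)|<\alpha+\eta\}.
\]

\begin{lemma}\label{spec}
The matrices $F(i\omega)$ are bounded below by a positive definite matrix, and
\begin{equation}\label{doubling}
F(i\omega')\le C\max(1,|\omega/\omega'|)^2F(i\omega)
\end{equation}
for all real nonzero $\omega,\omega'$. There is a $K$, depending only on $\beta$, such that $F$ is analytic at every $s\notin\Omega\cup\{0\}$ with $\Re s\le0$, and at infinity. At these points,
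\begin{equation}\label{coercive}
|\ip{F(s)v}{v}|\ge c\eta^2\ip{F(i|s|)v}{v},\qquad v\in\mathbb C^d .
\end{equation}
\end{lemma}

\begin{proof}
Put $\ip{u}{w}_E=\frac12\ip{(T+T^*)u}{w}$. The sector condition gives $|\ip{Tu}{w}|\le C\|u\|_E\|w\|_E$, so $\|\cdot\|_E$ is a norm. Moreover,
\begin{equation}\label{energy}
\|Tu\|_E\le C\|u\|_E,\qquad |\omega|\,\|(i\omega+T)^{-1}w\|_E\le C\|w\|_E .
\end{equation}
The first bound follows from $\|Tu\|_E^2\le\|T\|\ip{Tu}{Tu}\le C\|u\|_E\|Tu\|_E$. For the second, set $w=(i\omega+T)u$ and take the imaginary part of $\ip{w}{Tu}=i\omega\ip{u}{Tu}+\|Tu\|^2$.

Let $U(s)=(s+T)^{-1}gv$. Equation \eqref{F} becomes
\begin{equation}\label{form}
\ip{F(s)v}{v}=(1-s^2)\ip{U(s)}{(T-\bar s)^{-1}gv}_E .
\end{equation}
The identity $U(i\omega)=U(s)+(s-i\omega)(i\omega+T)^{-1}U(s)$ and \eqref{energy} give
\begin{equation}\label{compare}
\|U(i\omega)\|_E\le C\max(1,|s/\omega|)\,\|U(s)\|_E .
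\end{equation}
For $|\omega|\ge1$, \eqref{energy} also shows that $|\omega|\|U(i\omega)\|_E$ is comparable to $\|gv\|_E$. Hence $\ip{F(i\omega)v}{v}$ is comparable to $\|U(i\min(|\omega|,1))\|_E^2$. Together with \eqref{compare}, this proves \eqref{doubling} and the lower bound on $F$.

Suppose that $\pi/2\le\arg s\le\pi-\alpha-\eta$. Put $u=U(s)$ and $u'=(T^*-s)^{-1}gv$. Then
\[
\frac{2s\ip{F(s)v}{v}}{1-s^2}=|s|^2\bigl(\|u\|^2-\|u'\|^2\bigr)+s\bigl(\ip{u}{Tu}+\ip{u'}{T^*u'}\bigr).
\]
The first term is real. Both inner products lie in $S_\alpha$, so the imaginary part is at least $|s|\sin\eta\,\|u\|_E^2$. Also $|1-s^2|\ge(1+|s|^2)\sin\eta$. Now \eqref{compare} with $\omega=|s|$ gives \eqref{coercive}. The lower half-plane is treated in the same way.

Finally, by \eqref{energy}, choose $K$ so that $s(s+T)^{-1}$ and $\bar s(\bar s-T)^{-1}$ exist and lie within $1/4$ of the identity in the $E$-norm whenever $|s|\ge K$. Then \eqref{form} gives $|\ip{F(s)v}{v}|\ge c\|gv\|_E^2$, which implies \eqref{coercive}. Analyticity at infinity also follows from \eqref{form}.
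\end{proof}

Since $F$ is integrable and bounded below, the Wiener--Masani theorem \cite{WM} provides a representation $Y_t=\sum_{k\ge0}\psi_k\xi_{t-k}$ with orthonormal innovations $\xi_t$. The function $\Psi=\sum_k\psi_kz^k$ is outer in $H^2$, has real coefficients, and satisfies $F(i\omega)=\Psi(i\omega)\Psi(-i\omega)^\top$. Its inverse $\Phi=\Psi^{-1}$, the whitening filter, is bounded and analytic for $\Re s>0$.

\begin{lemma}\label{cont}
The filter $\Phi$ extends to a bounded analytic function outside $\Omega\cup\{0\}$, including infinity. For $\zeta\in\partial\Omega\setminus\{0\}$ and real $\omega\ne0$,
\begin{equation}\label{key}
\|\Phi(\zeta)\Psi(i\omega)\|\le C\eta^{-2}\bigl(1+|\zeta/\omega|\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $W_r=F(ir)^{1/2}$ for $r>0$. By \eqref{doubling},
\[
\|W_r^{-1}\Psi(i\omega)\|\le C|1+r/(i\omega)|,\qquad \|\Phi(i\omega)W_r\|\le C|1+i\omega/r| .
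\]
The logarithm of the norm of an $H^2$ matrix function is bounded by the Poisson integral of its boundary values. The Poisson integrals of the logarithms of the two moduli on the right are $\log|1+r/s|$ and $\log|1+s/r|$. Taking $r=|s|$ gives
\[
\|W_{|s|}^{-1}\Psi(s)\|+\|\Phi(s)W_{|s|}\|\le C,\qquad\Re s>0 .
\]
For $\Re s<0$ outside $\Omega$, define $\Phi(s)=\Psi(-s)^\top F(s)^{-1}$. By \eqref{coercive}, $\|W_{|s|}F(s)^{-1}W_{|s|}\|\le C\eta^{-2}$. Since $\Psi(-s)^\top=\Psi(-\bar s)^*$, it follows that $\|\Phi(s)W_{|s|}\|\le C\eta^{-2}$.

The matrices $W_r^{-1}$ are bounded, so both branches of $\Phi$ are bounded. Their boundary values agree almost everywhere on the imaginary axis. Morera's theorem joins them, and the singularity at infinity is removable. Multiplying the bounds for $\Phi(\zeta)W_{|\zeta|}$ and $W_{|\zeta|}^{-1}\Psi(i\omega)$ gives \eqref{key}.
\end{proof}

\subsection{Predictive reconstruction}

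The next step is to approximate $\Phi$ using only the state \eqref{state}. Let $\mathcal R$ consist of the combinations of $1$ and $(s+s_j)^{-1}$ with real $d\times d$ matrix coefficients. A one-day forecast $A\x_t$ has the error filter
\begin{equation}\label{phi}
\phi=I-zA(I-zD)^{-1}b .
\end{equation}
Since $z/(1-\lambda_jz)$ is a nonconstant affine function of $(s+s_j)^{-1}$, these filters are exactly the members of $\mathcal R$ with $\phi_0=I$.

Use the nodes \eqref{nodes}, take $\eta=1/N$, and define
\[
B(s)=\prod_{j=0}^{m-1}\frac{s-s_j}{s+s_j},\qquad k_\gamma(u)=\operatorname{artanh}\frac{\cos\gamma}{\cosh u}.
\]
For $s=re^{i\gamma}$, the $j$th factor of $B$ has modulus $\exp[-k_\gamma(\log(r/s_j))]$. We shall use
\begin{equation}\label{mass}
\int_{\mathbb R}k_\gamma(u)\,du=\pi(\pi/2-\gamma),\qquad0\le\gamma<\pi .
\end{equation}
Indeed, the integral vanishes at $\gamma=\pi/2$, and its derivative in $\gamma$ is $-\pi$.

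\begin{lemma}\label{blaschke}
For large $m$, $|B(-\zeta)|\le CNe^{-N/2}|\zeta|^{-1/2}$ on $\partial\Omega\setminus\{0\}$.
\end{lemma}

\begin{proof}
Since $k_\gamma$ decreases with $\gamma$, it suffices to take $-\zeta=re^{i\gamma}$ with $\gamma=\alpha+\eta$ and $0<r\le K$. Put $v=N+\log r$. The function $x\mapsto k_\gamma(v-a\sqrt x)$ is positive and unimodal, with maximum at most $k_\gamma(0)\le\log(2N)$. Therefore
\begin{align*}
\sum_{j=0}^nk_\gamma(v-a\sqrt j)&\ge\frac2{a^2}\int_0^Ny\,k_\gamma(v-y)\,dy-\log(2N)\\
&\ge\frac v2\Bigl(1-\frac\eta\beta\Bigr)-\frac2{a^2}\int_N^\infty y\,k_\gamma(v-y)\,dy-\log(2N).
\end{align*}
The second line uses \eqref{mass}, the evenness of $k_\gamma$, and the sign of the integrand for $y<0$.

The remaining integral is at most $CNr$, because $k_\gamma\le k_0$, $k_0$ is integrable, and $k_0(u)\le Ce^{-|u|}$ for $|u|\ge1$. Each of the $J$ further nodes contributes at least $\cos\gamma/\cosh\log(r/s_j)\ge cr$. As $J/N\to\infty$, these contributions outweigh that integral. Finally, $v\eta\le C$. Thus $-\log|B(-\zeta)|\ge v/2-\log N-C$.
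\end{proof}

\begin{lemma}\label{approx}
For large $m$ there is $Q\in\mathcal R$ such that
\[
\epsilon^2:=\int_{\mathbb R}\|Q(i\omega)\Psi(i\omega)-I\|^2\frac{d\omega}{\pi(1+\omega^2)}\le CN^9e^{-N}.
\]
\end{lemma}

\begin{proof}
Recall that $s_0=e^{-N}$. Orient $\partial\Omega$ counterclockwise. By Lemma~\ref{cont} and Cauchy's formula,
\[
\frac{\Phi(s)}{s+s_0}=\frac1{2\pi i}\oint_{\partial\Omega}\frac{\Phi(\zeta)\,d\zeta}{(\zeta+s_0)(s-\zeta)},\qquad s\notin\overline\Omega .
\]
Consecutive nodes in \eqref{nodes} have ratio at most $e^a$. For each $\zeta$ we can therefore choose a node $s_\zeta$, depending only on $|\zeta|$, that is comparable to $|\zeta|+s_0$. Put $q_\zeta(s)=B(s)/(s-s_\zeta)$ and
\[
Q(s)=\frac s{2\pi i}\oint_{\partial\Omega}\frac{\Phi(\zeta)}{\zeta+s_0}\,\frac{1-q_\zeta(s)/q_\zeta(\zeta)}{s-\zeta}\,d\zeta .
\]
As a function of $s$, the last fraction vanishes at infinity and has only simple poles, at the points $-s_j$. Its residues are bounded along the contour. Together with conjugation symmetry, this shows that $Q\in\mathcal R$. The error is
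\[
\Phi(s)-Q(s)=\frac{s_0\Phi(s)}{s+s_0}+\frac s{2\pi i}\oint_{\partial\Omega}\frac{\Phi(\zeta)\,q_\zeta(s)\,d\zeta}{(\zeta+s_0)\,q_\zeta(\zeta)\,(s-\zeta)} .
\]
Set $s=i\omega$ and multiply on the right by $\Psi(i\omega)$. We have $|B(i\omega)|=1$ and $1/B(\zeta)=B(-\zeta)$. Along the contour,
\begin{align*}
|q_\zeta(i\omega)|&\le\frac C{|\omega|+|\zeta|+s_0},& |q_\zeta(\zeta)|^{-1}&\le C|B(-\zeta)|(|\zeta|+s_0),\\
|\zeta+s_0|&\ge c\eta(|\zeta|+s_0),& |i\omega-\zeta|&\ge c(|\omega|+|\zeta|).
\end{align*}
Combining these bounds with \eqref{key} and Lemma~\ref{blaschke} gives
\[
\|I-Q\Psi\|\le\frac{s_0}{|i\omega+s_0|}+C\eta^{-3}\oint_{\partial\Omega}\frac{|B(-\zeta)|\,|d\zeta|}{|\omega|+|\zeta|+s_0}\le\frac{CN^4e^{-N/2}}{(|\omega|+s_0)^{1/2}} .
\]
The last step uses $\int_0^\infty r^{-1/2}(r+x)^{-1}dr=\pi x^{-1/2}$. Squaring and integrating in $\omega$ contributes a further factor $CN$.
\end{proof}

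The choice of $s_\zeta$ separately for each point of the contour is what controls the \emph{relative} error. No bound on the range of the spectral density is needed.

\subsection{Recursive validation}

Two properties are required of the map \eqref{map}. It must be stable, and its one-day accuracy must survive iteration. The first is a standard property of filter-bank models \cite{WH,Georgiou} and requires no sector condition.

\begin{proposition}\label{stable}
Fit $A$ by least squares to a stationary record, or to a finite record extended by zeros, with moments then summed over all $t$. Suppose that the state covariance $\Sigma$ and residual covariance $V$ are nonsingular. Then $M$ has spectral radius less than one. When forced by white residuals of covariance $V$, the map has stationary covariance exactly $\Sigma$.
\end{proposition}

\begin{proof}
We have $\x_{t+1}=M\x_t+be_{t+1}$, with residual $e_{t+1}$ orthogonal to $\x_t$. Thus $\Sigma=M\Sigma M^\top+bVb^\top$. If $y^*M=\mu y^*$ with $y\ne0$, then
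\[
(1-|\mu|^2)\,y^*\Sigma y=y^*bVb^\top y .
\]
If $|\mu|\ge1$, this forces $y^*b=0$ and hence $y^*D=\mu y^*$, which is impossible. So $M$ is stable, and $\Sigma$ is the unique solution of the covariance equation.
\end{proof}

Both covariances are nonsingular for records in $\K_\beta$, since $F$ is bounded below and the $\lambda_j$ are distinct. Forcing is needed to sustain variability, because the unforced iterates of a stable linear map decay. This also applies to the 90-day map printed in \cite{BOM}, whose coefficients are positive and sum to $0.2946$.

\begin{lemma}\label{iterate}
Let $\phi$ be any filter \eqref{phi}, and put $\delta=\psi_0^{-1}\phi\Psi-I$. Suppose that $\|p\delta\|_2\le\rho\|p\|_2$, with $\rho<1$, for every row polynomial $p(z)$ of degree less than $\Delta$. Then the recursive forecast has $\mathcal E\le\rho^2/(1-\rho^2)$.
\end{lemma}

\begin{proof}
Let the row $w$ select the component $L$, and let brackets denote truncation of a power series in $z$. The identity $(I-zM)(I-zD)^{-1}b=b\phi$ shows that the response of $Y$ to the residuals has generating series $\phi^{-1}$. The recursive forecast error is therefore the filter $p(I+\delta)$ applied to $\xi$, where $p=[w\phi^{-1}\psi_0]_{<\Delta}$.

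Since $\phi^{-1}\psi_0(I+\delta)=\Psi$, the terms of degree less than $\Delta$ in this filter are $[w\Psi]_{<\Delta}$. Their norm $e_\infty$ is the optimal linear error. Put $a_1=\|[p\delta]_{<\Delta}\|_2$ and $a_2=\|[p\delta]_{\ge\Delta}\|_2$. Then $\mathcal E=a_2^2/e_\infty^2$ and $\|p\|_2\le e_\infty+a_1$. Hence
\[
a_2^2\le\rho^2(e_\infty+a_1)^2-a_1^2\le\frac{\rho^2e_\infty^2}{1-\rho^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Take $Q$ from Lemma~\ref{approx}, with $m$ large enough that $\epsilon\le1/2$. Put $f=Q\Psi-I$. Then $\|f_0\|\le\epsilon$, so $Q_0$ is invertible and $Q_0^{-1}Q$ has the form \eqref{phi}. For this filter,
\[
\delta=(I+f_0)^{-1}(f-f_0),
\]
and so $\|w\delta\|_2\le2\epsilon|w|$ for every row $w$.

For any filter \eqref{phi}, $|w|^2+\|w\delta\|_2^2$ is the error variance in forecasting $w\psi_0^{-1}Y_{t+1}$. Least squares minimizes all these variances at once. The fitted filter therefore obeys the same bound. For $p=\sum_{k<\Delta}p_kz^k$,
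\[
\|p\delta\|_2\le2\epsilon\sum_k|p_k|\le2\epsilon\sqrt\Delta\,\|p\|_2 .
\]
Since $a\sqrt m-C\log m\le N\le a\sqrt m$, Lemma~\ref{approx} gives $4\epsilon^2\le\varepsilon_m$. Lemma~\ref{iterate} and Proposition~\ref{stable} complete the proof.
\end{proof}

\subsection{Limits on compact delayed states}

It remains to show that other coordinates cannot saturate faster. All records in this subsection are Gaussian, so the best function of given linear coordinates is linear. Constants may now depend on $\Delta$.

\begin{proof}[Proof of Theorem~\ref{main}(b)]
\emph{Test records.} For $\sigma\in S_\alpha$ with $0<|\sigma|\le1/2$, put
\[
y=\frac{1-\sigma}{1+\sigma},\qquad\rho=\frac{1-|y|}{1+|y|}.
\]
The number $\rho$ is comparable to $|\sigma|$. For $0\le\mu\le1/2$, consider the covariance
\[
\Gamma(k)=\mathbf 1_{k=0}+\mu\rho\Re y^k .
\]
It belongs to $\K_\beta$: take $T$ to be the direct sum of $1$ and the real $2\times2$ matrix of multiplication by $\sigma$. Let $\mathcal E_*$ be the supremum, over these records, of the least excess attainable from the given coordinates.

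Let $(v_k)_{k\ge0}$ be any real unit sequence orthogonal to the $m$ weight sequences. Define
\[
v(y)=\sum_{k\ge0}v_ky^k,\qquad h(\sigma)=y^\Delta v(y).
\]
The spectral density of $\rho\Re y^{|k|}$ lies between $0$ and $1$. Hence the matrix $G=(\rho\Re y^{|k-l|})_{k,l\ge0}$ satisfies $0\le G\le I$, and the vector $r=(\rho\Re y^{k+\Delta})_{k\ge0}$ has norm at most one.

The optimal forecast weights are $w(\mu)=\mu(I+\mu G)^{-1}r$. The additional error variance from using other weights is at least their squared $\ell^2$ distance from $w(\mu)$. The optimal error variance is at most $2$. It follows that
\[
|\ip{w(\mu)}{v}|\le\sqrt{2\mathcal E_*},\qquad0\le\mu\le1/2 .
\]
The Taylor coefficients of this inner product in $\mu$ have modulus at most one. Truncation at degree $m$ thus changes it by at most $2^{-m}$. Markov's inequality bounds the derivative of a polynomial of degree $m$ on $[0,1/2]$ by $4m^2$ times its maximum modulus. Applying it at $\mu=0$ gives
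\begin{equation}\label{real}
\rho\,|\Re h(\sigma)|\le\epsilon_*:=4m^2\bigl(\sqrt{2\mathcal E_*}+2^{-m}\bigr).
\end{equation}

\emph{Interpolation nodes.} Suppose first that $\alpha>0$. For the rest of this proof, put
\[
n=\lfloor m/2\rfloor,\quad a=\sqrt{8\pi\beta},\quad N=a\sqrt n,\quad\eta=1/N,\quad\theta=\alpha-\eta,
\]
with $m$ large enough that $\theta\ge\alpha/2$ and $\eta\le1/2$. Take the $2n+2$ nodes
\[
\sigma_i=r_je^{\pm i\theta},\qquad r_j=\tfrac14e^{a\sqrt j-N},\qquad0\le j\le n,
\]
and let $y_i$ be their images in the disk.

About each point of the arc $|\sigma|=r_j$, $|\arg\sigma|\le\theta$, the bound \eqref{real} holds on a disk of radius $r_j\sin\eta$. The interior derivative estimate for harmonic functions gives $|h'|\le CN\epsilon_*/r_j^2$ on the arc. Since $h$ is real on the real axis, integration along the arc yields $|h(\sigma_i)|\le CN\epsilon_*/r_j$. As $|y_i|\ge3/5$,
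\begin{equation}\label{values}
|v(y_i)|\le CN\epsilon_*/r_j .
\end{equation}

The real and imaginary parts of the sequences $(y_i^k)_{k\ge0}$ span a space of dimension $2n+2>m$. We may therefore choose $v$ in this space. Let $B_i$ be the Blaschke product of the disk that vanishes at every node except $y_i$. Lagrange interpolation gives
\[
v(y)=\sum_iv(y_i)\frac{B_i(y)}{B_i(y_i)}\,\frac{1-|y_i|^2}{1-\bar y_iy}.
\]
Taking $H^2$ norms,
\begin{equation}\label{interp}
1\le\sum_i\frac{|v(y_i)|\,(1-|y_i|^2)^{1/2}}{|B_i(y_i)|}.
\end{equation}

\emph{Size of the products.} The factor of $|B_i(y_i)|$ associated with another node $\sigma'$ is $|\sigma_i-\sigma'|/|\sigma_i+\bar\sigma'|$. A conjugate pair at logarithmic radial distance $u$ therefore contributes
\[
\kappa(u)=\frac12\log\frac{\cosh u+\cos2\theta}{\cosh u-1}+\frac12\log\frac{\cosh u+1}{\cosh u-\cos2\theta}=k_0(u)+k_{2\theta}(u)
\]
to $-\log|B_i(y_i)|$. This function is even, positive, decreasing in $|u|$, and at most $2k_0$. By \eqref{mass}, its integral is $2\pi(\beta+\eta)$. The conjugate of $\sigma_i$ itself contributes $-\log\sin\theta\le C$. Comparing the sum over the other pairs with an integral gives
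\[
-\log|B_i(y_i)|\le C+\frac2{a^2}\int_0^\infty x\,\kappa(a\sqrt j-x)\,dx\le C+\frac{a\sqrt j}2\Bigl(1+\frac\eta\beta\Bigr)\le C+\frac{a\sqrt j}2 .
\]
Since $1-|y_i|^2\le Cr_j$, inequalities \eqref{values} and \eqref{interp} imply
\begin{equation}\label{last}
1\le CmN\epsilon_*e^{N/2},\qquad N\le2\sqrt{\pi\beta m}.
\end{equation}

If $\alpha=0$, use instead the $m+1$ real nodes $r_j$, with $n=m$ and $a=\sqrt{4\pi\beta}$. Now $h$ is real, so \eqref{values} follows directly from \eqref{real}. The kernel is $\kappa=k_0$, with integral $\pi\beta$, and the same calculation gives \eqref{last}.

In both cases, $\sqrt{2\mathcal E_*}+2^{-m}\ge c\,m^{-7/2}e^{-\sqrt{\pi\beta m}}$. The term $2^{-m}$ is negligible for large $m$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
Let $L_t$ be the sum of unit white noise and an independent first-order autoregression $X_t$ of variance $v$ and coefficient $y\in(0,1)$. This record is in $\K_{\pi/2}$. If the available data leave conditional variance $p$ in $X_t$, the forecast error variance is
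\[
1+v(1-y^{2\Delta})+y^{2\Delta}p .
\]
Write $X_{t-\tau}=y^\tau X_t+U_\tau$, with the $U_\tau$ independent of $X_t$. Even if all the $U_\tau$ are revealed, $m$ point delays add at most $m$ to the precision of $X_t$. They therefore leave $p\ge v/(1+mv)$.

For the infinite past, the stationary Kalman equations are $p=p_-/(1+p_-)$ and $p_-=y^2p+v(1-y^2)$. Thus $p^2\le pp_-=p_--p\le v(1-y^2)$. For any $\bar p\ge\sqrt{v(1-y^2)}$, every lag set consequently has
\begin{equation}\label{point}
\mathcal E\ge\frac{y^{2\Delta}\bigl(v/(1+mv)-\bar p\bigr)}{1+v(1-y^{2\Delta})+y^{2\Delta}\bar p}.
\end{equation}
Take $\bar p=\sqrt{v(1-y^2)}$, let $y\to1$, and then let $v\to\infty$. The right side tends to $1/m$.
\end{proof}

\subsection{A five-coordinate delayed map}

Theorem~\ref{main}(a) is asymptotic. For non-oscillatory records, an explicit guarantee is available at the state sizes considered in \cite{BOM}. Take $s_j=5^{-j}$ for $0\le j\le4$. The mean delays $\lambda_j/(1-\lambda_j)$ are then $0$, $2$, $12$, $62$, and $312$ days.

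\begin{theorem}\label{five}
Let $d=1$ and $\Gamma(k)=\sum_{i=1}^nw_iy_i^k$, where $n$ is arbitrary, $w_i>0$, and $0\le y_i\le e^{-1/365}$, with $0^0=1$. At every horizon, the direct least-squares forecast from these five averages has $\mathcal E<0.038$. In particular, $R<1.019R_\infty$.
\end{theorem}

\begin{proof}
Put $t_i=(1-y_i)/(1+y_i)\in[1/731,1]$. After merging equal terms, assume $t_1<\cdots<t_n$. Equation \eqref{F} reads
\[
F(s)=(1-s^2)\sum_i\frac{w_it_i}{t_i^2-s^2}.
\]
The sum has one zero $s^2=\zeta_i^2$ between each pair of consecutive poles. Set $\zeta_n=1$. The whitening filter is a positive multiple of $\prod_i(s+t_i)/(s+\zeta_i)$, with $t_1<\zeta_1<t_2<\cdots<t_n\le\zeta_n$. By this interlacing,
\[
\Phi(s)=\nu_0+\sum_i\nu_i\frac s{s+\zeta_i},\qquad\nu_i\ge0 .
\]
Let $B$ be the product over the five nodes, and define
\[
Q(s)=\nu_0+\sum_i\nu_i\frac s{s+\zeta_i}\bigl(1-B(s)B(\zeta_i)\bigr).
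\]
The pole at $-\zeta_i$ cancels unless $\zeta_i$ is a node, so $Q\in\mathcal R$. Since $B(1)=0$, the filter $\psi_0Q$ has the form \eqref{phi}. On the imaginary axis all terms of $\Phi$ lie in one quadrant, so their moduli sum to at most $\sqrt2|\Phi|$. Hence
\[
|Q\Psi-1|\le\rho:=\sqrt2\max_{1/731\le\zeta\le1}|B(\zeta)| .
\]
On the positive axis, the factors of $|B|$ are $\tanh(\frac12|\log(\zeta/s_j)|)$. Between two consecutive nodes, their two factors have product at most $\tanh^2(\frac14\log5)$, by concavity of $\log\tanh$. A third node contributes at most $\tanh(\log5)=12/13$. Thus
\[
|B|\le\frac{12}{13}\Bigl(\frac{\sqrt5-1}{\sqrt5+1}\Bigr)^2<0.1347 .
\]
On $[1/731,1/625]$, a single factor is already below $0.08$. Therefore $\rho^2<0.0363$.

Lemma~\ref{iterate} now gives, at every horizon, a forecast linear in $\x_t$ with $\mathcal E\le\rho^2/(1-\rho^2)<0.038$. The direct least-squares forecast is at least as accurate.
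\end{proof}

No selection of five point delays has this guarantee. The record used in \eqref{point}, with $v=1/2$ and $y=e^{-1/365}$, satisfies the hypotheses of Theorem~\ref{five}. Taking $m=5$ and $\bar p=365^{-1/2}$ gives the lower bounds in Table~\ref{tab}.

\begin{table}[h]
\centering
\begin{tabular}{lcc}
\toprule
Forecast horizon & Five fixed averages & Best five point delays\\
\midrule
30 days & $<3.8\%$ & $>6.8\%$\\
60 days & $<3.8\%$ & $>5.5\%$\\
90 days & $<3.8\%$ & $>4.5\%$\\
\bottomrule
\end{tabular}
\caption{Proved bounds on the worst-case excess $\mathcal E$ over the records of Theorem~\ref{five}. The point delays may be chosen separately for each record and horizon.}
\label{tab}
\end{table}

\section{Physical coordinates of the effective state}

In \cite{BOM}, transport, geometric, and vorticity diagnostics did not improve the forecast when added on the lag structure selected for $L$. Such a comparison cannot exclude information at other lags. The state \eqref{state} removes this ambiguity.

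Suppose that the joint record of $L$ and the diagnostics belongs to $\K_\beta$. Then so does $L$ alone. Let $G_m$ be the mean-square error of the recursive forecast with the diagnostics, divided by the error without them. Let $G_\infty$ be the same ratio for the best linear forecasts from the two infinite pasts. Applying Theorem~\ref{main}(a) to both records gives
\[
(1-\Delta\varepsilon_m)\,G_\infty\le G_m\le\frac{G_\infty}{1-\Delta\varepsilon_m},\qquad\Delta\varepsilon_m<1 .
\]
The same $m$ memory times therefore measure the linear contribution of the diagnostics over all lags. The bound does not depend on the number or units of the diagnostics, although the state has $md$ entries. Under Proposition~\ref{markov}, the diagnostics may include square-integrable nonlinear functions of the instantaneous ocean state, such as centered powers of $L$.

\section{Relation to previous delayed-coordinate analyses}

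The saturation reported in \cite{BOM} was later found for the Ni\~no-3.4 index, where some fitted polynomial maps became unstable under recursion \cite{BV}. Recursive memory variables have also been tested on simulated overturning circulation \cite{HM}. These studies assess forecast skill empirically. Theorem~\ref{main} bounds the distance to the infinite-past forecast and identifies a limitation of point delays that lag selection cannot remove.

Song \cite{Song} proved that the best $m$-dimensional linear state has one-step excess $e^{-\Theta(\sqrt m)}$ for specified algebraic memory laws and for fractional noise. The constants there depend on the process and differ between the upper and lower bounds. That work also gives a $1/m$ law for $m$ consecutive lags of fractional noise. Fractional noise of order $0<\nu<1/2$ belongs to $\K_{\pi/2}$, since its covariance is proportional to $\int_0^1x^{k+\nu-1}(1-x)^{-2\nu}dx$. Theorem~\ref{main} also covers oscillatory, non-normal, nonlinear, and multivariate dynamics. It uses one state for the entire class, treats recursive forecasts, and has matching exponents. Song's lower bound allows a state adapted to the process, whereas Theorem~\ref{main}(b) concerns coordinates fixed in advance.

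Fixed features are also the basis of spectral filtering \cite{HSZ}. Rashidinejad, Jiao, and Russell \cite{SLIP} showed that polylogarithmically many filters approximate Kalman predictors whose closed-loop matrix is diagonalizable with real eigenvalues. They also showed that this fails for unrestricted complex eigenvalues. The sector condition gives an intermediate class, stated in terms of the dynamics, in which the cost of oscillation is the factor $1/\beta$.

Several tools used here are established. Prediction with prescribed poles and filter-bank covariance matching were developed in \cite{DD,WH,BGL,Georgiou}. The node spacing and the associated Blaschke estimates follow the rational-approximation methods of Newman and Ganelius \cite{Newman,Ganelius}. Their tapered and sectorial forms are studied in \cite{TNW,Xiang}. Lemma~\ref{approx} adapts the Hermite--Walsh interpolation formula. The additional steps are the dimension-free control of the whitening filter, its approximation in relative error, and a matching lower bound attained within the same class of records.

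\section{Concluding remarks}

For records satisfying the sector condition, the effective delayed state suggested by the Loop Current observations exists, and its optimal size is known to leading order. The four questions have the following answers:
\begin{enumerate}[label=(\roman*),nosep]
\item With $m$ fixed averages, the excess error at a fixed horizon is at most $\exp(-2\sqrt{\pi\beta m}+O(\log m))$.
\item One stable least-squares map attains this bound at all horizons, with a loss proportional to the horizon while $\Delta\varepsilon_m$ is small.
\item No fixed linear coordinates improve the worst-case exponent, and point delays cannot guarantee better than $1/m$.
\item The same averages measure the full linear contribution of additional diagnostics.
\end{enumerate}

These bounds hold regardless of the dimension of the underlying dynamics. Rapid saturation of forecast skill therefore does not by itself imply a low-dimensional attractor.

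Several limitations remain. The benchmark is the best linear forecast, which nonlinear models may beat for non-Gaussian records. The constants in Theorem~\ref{main} have not been optimized, and the explicit five-coordinate bound excludes oscillatory modes. The value of $\beta$ appropriate to the Loop Current, if one exists, has not been estimated. Whether distributed delays lower the test errors reported in \cite{BOM} must be decided on the altimetry record, using the same held-out intervals.

\section*{Data and Software Availability}

No data or software were used. The numerical constants are evaluations of the displayed formulas or are quoted from \cite{BOM}.

\end{document}
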